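# Orbital variety closures and the Kazhdan–Lusztig order when one tableau is arbitrary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melnikov proved that the chain order on standard Young tableaux describes inclusions of orbital variety closures in $\mathfrak{sl}_n$ when both tableaux have two columns, or both have two rows. We show that a hypothesis on one tableau suffices. If either tableau has at most two columns, has at most two rows, or is a hook, then the chain, geometric and Kazhdan–Lusztig orders agree on the pair. This fails for every other shape. We also determine exactly the shapes for which the Duflo order agrees with these three.

## 1. Introduction

A *word* has distinct letters, $P(w)$ is its Robinson–Schensted insertion tableau, and $w$ is a *word of* $P(w)$. Shapes list row lengths, and $T^t$ is the transpose of $T$. For an interval $I$ of letters and $T=P(w)$, put $T|_I=P(w|_I)$.

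Let $\mathfrak n$ be the strictly upper triangular complex $n\times n$ matrices, and let $B$ be the invertible upper triangular matrices, acting by conjugation. Let $\mathcal O_\lambda$ be the nilpotent orbit of Jordan type $\lambda$. The components of $\mathcal O_\lambda\cap\mathfrak n$ are the *orbital varieties* $V_T$, indexed by the standard tableaux $T$ of shape $\lambda$. They have codimension $\sum_i(i-1)\lambda_i$ in $\mathfrak n$. By Steinberg [St],
$$\overline{V_{P(w)}}=\overline{B\cdot\mathfrak n_w},\qquad \mathfrak n_w=\operatorname{span}\{E_{ij}: i<j,\ i\text{ precedes }j\text{ in }w\}.\tag{1}$$

We compare four partial orders on standard tableaux of size $n$.

- The **Duflo (weak) order** $\le_D$ is generated by $P(p\,ab\,q)\le_D P(p\,ba\,q)$ for letters $a<b$.
- The **Kazhdan–Lusztig order** $\le_{KL}$ is the right cell order, with the one-row tableau smallest. It describes inclusions of primitive ideals of $U(\mathfrak{sl}_n)$ with trivial central character.
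- The **geometric order**: $S\le_G T$ if $V_T\subset\overline{V_S}$.
- The **chain order**: $S\le_C T$ if the shape of $S|_I$ dominates that of $T|_I$ for every interval $I$.

We use the following known facts [M1, §1.11], [T, §§2–3]. The Duflo order implies both $\le_{KL}$ and $\le_G$, and each of these implies $\le_C$. All four orders are preserved by restriction to intervals. Transposition reverses $\le_D$, $\le_{KL}$ and $\le_C$. Distinct tableaux of the same shape are incomparable in $\le_D$, $\le_{KL}$ and $\le_G$.

### Previous results

The main theorem of Melnikov [M1] shows, using a canonical word for each tableau, that $\le_D$ and $\le_C$ agree when **both** tableaux have at most two columns, or **both** have at most two rows. Hence all four orders agree there. For two tableaux with two rows, the order is containment of cup diagrams; see also [KM].

Melnikov [M2] also determined all tableaux above $S$ when $\overline{V_S}$ is the nilradical of a parabolic subalgebra. In [M3] she conjectured, on the basis of computations for $n\le10$, that $\le_{KL}$ and $\le_G$ both equal her *Vogan-chain order*, which lies between $\le_G$ and $\le_C$. The implication from $\le_{KL}$ to $\le_G$ stated there rests on irreducibility of associated varieties in type A, which Williamson [W] disproved. We do not use that implication.

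Fresse [Fr] gave dominance criteria for a torus-fixed flag to lie in a Springer fibre component in the hook, two-row and two-column cases. These concern a single Jordan type. For necessary conditions for $\le_{KL}$ in general, see [T] and [HHS].

### New results

Call an order $\le$ *chain-determined at $\lambda$* if $S\le T\iff S\le_C T$ whenever **at least one** of $S,T$ has shape $\lambda$.

**Theorem 1.** Let $\lambda$ be a partition.

(a) Each of $\le_G$ and $\le_{KL}$ is chain-determined at $\lambda$ if and only if $\lambda$ does not contain $(3,2,1)$, that is, $\lambda$ has at most two rows, has at most two columns, or is a hook.

(b) The order $\le_D$ is chain-determined at $\lambda$ if and only if $\lambda$ contains none of $(3,3)$, $(3,2,1)$, $(2,2,2)$.

Thus Melnikov's conjecture holds for every pair in which one shape does not contain $(3,2,1)$. For these pairs transposition also reverses the geometric order; whether it always does is asked in [T, §3].

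We prove explicit criteria. Let $\ell_w[i,j]$ be the length of a longest increasing subword of $w|_{[i,j]}$. It is the length of the first row of $T|_{[i,j]}$, where $T=P(w)$, so we also write $\ell_T[i,j]$.

If $S$ has at most two rows, read $1,\dots,n$ as opening brackets (first row) and closing brackets (second row). The matched pairs $(i,j)$ are the *cups* of $S$.

**Theorem 2.** Let $S$ have at most two rows and let $T$ be arbitrary. The following are equivalent:

1. $\ell_T[i,j]\le (j-i+1)/2$ for every cup $(i,j)$ of $S$;
2. $S\le_C T$;
3. $S\le_{KL}T$;
4. $S\le_G T$;
5. $T^t\le_G S^t$.

In particular, an orbital variety $V_{S^t}$ of nilpotent order 2 lies in the closure of an *arbitrary* orbital variety $V_U$ exactly when $U|_{[i,j]}$ has at most $(j-i+1)/2$ rows for each cup $(i,j)$ of $S$.

**Theorem 3.** Let $H$ be a hook tableau and let $T$ be arbitrary. Then $T\le_D H$ if and only if $\ell_T[i,j]\ge\ell_H[i,j]$ for all $i\le j$.

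By Theorem 1(b), the Duflo order cannot prove Theorem 2. The new tool is a set of moves that split and merge words (§4). These moves respect both the geometry (§5) and the Kazhdan–Lusztig basis (§6).

## 2. Facts about words

Write $w\equiv w'$ if $P(w)=P(w')$. This equivalence is compatible with concatenation, restriction to intervals, reversal, and reverse-complement. Reversal transposes $P(w)$. See [Ful] for these facts and for jeu de taquin.

**(W1)** The *row word* of $T$ lists the rows from bottom to top. It has the form $uv$, where $v$ is the first row, and $|v\cap[1,j]|=\ell_T[1,j]$ for all $j$. Applying this to the reverse-complement, we see that $T$ also has a word $vy$ with $v$ increasing and $|v\cap[i,n]|=\ell_T[i,n]$ for all $i$. We call it the *dual row word*.

**(W2)** Suppose all letters of $w$ are smaller than all letters of $z$. Then $P(wz)$ is obtained by concatenating corresponding rows of $P(w)$ and $P(z)$, and $P(zw)$ by concatenating corresponding columns.

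**(W3)** For $i\le m\le j\le n$,
$$\ell_w[i,n]-\ell_w[i,j]\le \ell_w[m,n]-\ell_w[m,j].$$
Indeed, the left side counts the letters greater than $j$ in the first row of $P(w|_{[i,n]})$. Increasing $i$ by one performs a jeu de taquin slide, which never moves a letter down.

**(W4)** If $S$ has at most two rows, then
$$\ell_S[i,j]=(j-i+1)-\#\{\text{cups of }S\text{ contained in }[i,j]\}.$$
An increasing subword of the row word uses at most one letter of each cup, which gives the upper bound. To attain it, cut $[i,j]$ after the last closing bracket that is unmatched within $[i,j]$, or at the start if there is none. Take all closing brackets before the cut and all opening brackets after it.

## 3. Hooks: proof of Theorem 3

Necessity holds because $\le_D$ implies $\le_C$. The proof of sufficiency is modelled on the Halmos–Vaughan proof of Hall's marriage theorem: we move until an inequality becomes an equality.

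Let $E$ be the set of $a$ such that $a+1$ is in the first row of $H$. A word of $H$ is obtained by starting with $n$ and adding $a=n-1,\dots,1$ in turn, on the left if $a\in E$ and on the right otherwise. Hence
$$h[i,j]:=\ell_H[i,j]=1+|E\cap[i,j-1]|.$$
Call a word or tableau *admissible* if $\ell\ge h$ on all intervals.

We use induction on $n$, the case $n=1$ being trivial. We may assume that $T$ is $\le_D$-maximal among admissible tableaux. Write $\ell=\ell_T$. Let $m$ be the least element of $[2,n]$ with $\ell[m,n]=h[m,n]$; it exists because $m=n$ qualifies. Call the letters below $m$ *small* and the others *large*.

**Claim.** Let $w'$ arise from a word of $T$ by interchanging a small letter with a large letter immediately following it. If $\ell_{w'}[1,n]\ge h[1,n]$, then $P(w')=T$.

Write $\ell'=\ell_{w'}$. Only intervals $[i,j]$ with $i<m\le j$ are affected, and $\ell'\ge\ell-1$. By the choice of $m$ and the hypothesis, $\ell'[i,n]\ge h[i,n]$ for all $i<m$. For $i<m\le j$, (W3) now gives
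$$\ell'[i,j]\ge\ell'[i,n]-\ell'[m,n]+\ell'[m,j]\ge h[i,n]-h[m,n]+h[m,j]=h[i,j].$$
So $w'$ is admissible, and the claim follows from maximality.

**Step 1: $\ell[1,n]=h[1,n]$.** Otherwise the hypothesis of the claim always holds, so $T$ has a word with all large letters before all small ones. Then
$$\ell[m-1,n]=\ell[m,n]=h[m,n]\le h[m-1,n].$$
This contradicts the choice of $m$ if $m>2$, and our assumption if $m=2$.

**Step 2: $m=2$.** Take the row word $uv$ of $T$. Interchanges inside $u$ leave $v$ intact, so the claim applies to them. Hence $T$ has a word $u_2u_1v_1v_2$, where $v=v_1v_2$, the letters of $u_1,v_1$ are small, and those of $u_2,v_2$ are large.

Suppose $m>2$. Then $\ell[m-1,n]>h[m-1,n]\ge\ell[m,n]$. A longest increasing subword in $[m-1,n]$ therefore starts with $m-1$ and continues in $v_2$. This gives $|v_2|\ge h[m-1,n]$. By (W1), $|v_1|\ge h[1,m-1]$. Thus
$$\ell[1,n]\ge h[1,m-1]+h[m-1,n]=h[1,n]+1,$$
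contrary to Step 1.

**Step 3.** Let $z$ be a word of $T|_{[2,n]}$. If $1\in E$, Steps 1 and 2 give $\ell[1,n]=\ell[2,n]+1$. The dual row word then starts with $1$, so $T=P(1z)$. If $1\notin E$, then $\ell[2,n]=h[1,n]$, so the claim lets us move $1$ to the right end, and $T=P(z1)$.

By induction $P(z)\le_D H|_{[2,n]}$. Adding the letter $1$ on a fixed side preserves $\le_D$, so $T\le_D H$. ∎

## 4. Reducing a word to a cup diagram

A *cup diagram* $M$ on a finite ordered alphabet is a noncrossing partial matching in which every letter lying between the ends of a cup is matched. The cups of a two-row tableau form a cup diagram. Deleting some cups together with their letters leaves a cup diagram.

The *size* $|c|$ of a cup $c=(i,j)$ is the number of cups contained in $[i,j]$, including $c$. On the alphabet $[1,n]$ it is $(j-i+1)/2$. A word $w$, or its tableau, *fits* $M$ if $\ell_w[i,j]\le|c|$ for every cup $c=(i,j)$.

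A *multiword* is a set of words whose alphabets partition the given alphabet. We allow three moves:

- **Rewrite:** replace a word by an equivalent word.
- **Split:** replace a word by its restrictions to the blocks of any partition of its alphabet.
- **Merge:** replace two words $w,z$ by $wz$, provided all letters of $w$ are smaller than all letters of $z$.

Let $\mathbf m(M)$ be the multiword consisting of the word $ji$ for each cup $(i,j)$ and a one-letter word for each unmatched letter.

**Proposition 4.** If $w$ fits $M$, then $\{w\}$ can be transformed into $\mathbf m(M)$ by these moves.

For example, for the cups $(1,6),(2,5),(3,4)$,
$$\{543126\}\to\{516,432\}\to\{561,432\}\to\{61,5,432\}\to\{61,4325\}\to\{61,4532\}\to\{61,52,43\}.$$

*Proof.* We use induction on the number of letters and take the alphabet to be $[1,n]$. The cases $n\le2$ are immediate. If $(1,n)$ is not a cup, split $w$ into its restrictions to the intervals spanned by the outermost cups and to the unmatched letters, and apply induction.

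So let $(1,n)\in M$ and $n\ge4$. Rewrite $w$ as the row word, and put $\ell=\ell_w$. Since $\ell[1,n]\le n/2$, some letter is outside the first row. Let $b$ be the largest such letter. Then $b$ precedes $1$ in $w$, and $w$ ends with $(b+1)\cdots n$.

Every letter $j\ge b$ is the right end of a cup. Otherwise there would be an innermost cup $(a,a+1)$ with $a\ge b$. But $a$ precedes $a+1$ in $w$, so $w$ would not fit $M$.

Denote these cups by $c_j=(i_j,j)$, for $b\le j\le n$. They are nested, and all other cups lie in $[2,b-1]$. There are two cases.

**Case 1: $\ell[i_j,j]<|c_j|$ for all $b\le j<n$.**

If $b=n$, split $w$ into $n1$ and $w|_{[2,n-1]}$, and apply induction.

If $b<n$, split $w$ into $b1n$, $z=w|_{[2,b-1]}$ and the possibly empty word $(b+1)\cdots(n-1)$. Rewrite $b1n$ as $bn1$, and split this into $b$ and $n1$. Merge everything except $n1$ into
$$w'=z\,b\,(b+1)\cdots(n-1).$$
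The words $w'$ and $w|_{[2,n-1]}$ differ only in the position of $b$. So the value of $\ell$ on each $c_j$ with $j<n$ increases by at most one, and it is unchanged on the cups in $[2,b-1]$. Hence $w'$ fits $M\setminus\{(1,n)\}$, and induction applies.

**Case 2: $\ell[i_j,j]=|c_j|$ for some $b\le j<n$.**

Put $I=[i_j,j]$ and $d=|c_j|$. Since $w$ ends with $(j+1)\cdots n$, we have $\ell[j+1,n]=n-j$ and $\ell[i_j,n]=d+n-j$. Rewrite $w$ as the dual row word $vy$. By (W1), the increasing prefix $v$ contains $j+1,\dots,n$ and exactly $d$ letters of $I$.

Split $vy$ into its restriction to $I$ and its restriction $w'$ to the other letters. The first word fits the cups in $I$. By induction it remains to show that $w'$ fits the diagram $M'$ formed by the other cups.

Only $c_{j+1},\dots,c_n$ need checking, and we check them in that order. The size of $c_t$ in $M'$ is $|c_t|-d$. Let $\gamma$ be an increasing subword of $w'$ with letters in $[i_t,t]$.

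- If $t\in\gamma$, then $\gamma$ lies in the prefix $v$. Adding the $d$ letters of $v\cap I$ gives an increasing subword of $vy$ in $[i_t,t]$. Hence $|\gamma|\le|c_t|-d$.
- If $t\notin\gamma$, then all letters of $\gamma$ other than $i_t$ lie in the intervals spanned by the maximal cups of $M'$ strictly inside $c_t$. The bound is already known for those cups, and their sizes add up to $|c_t|-d-1$. Again $|\gamma|\le|c_t|-d$. ∎

## 5. The geometric order

In §§5–6, $S$ has shape $(n-k,k)$, cup diagram $M$ and row word $x$. Put $\mathbf m=\mathbf m(M)$.

Each of conditions 3, 4 and 5 of Theorem 2 implies condition 2. By (W4), condition 2 implies condition 1, which says that $T$ fits $M$. It remains to derive 3, 4 and 5 from 1.

### Proof that 1 implies 5

For a multiword $\mathbf w$, let $\mathfrak a_{\mathbf w}$ be the span of the $E_{ij}$ such that $i<j$ and $j$ precedes $i$ in one of its words. Put
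$$Z(\mathbf w)=\overline{B\cdot\mathfrak a_{\mathbf w}}.$$
For a single word $w$, formula (1) applied to its reversal gives $Z(w)=\overline{V_{P(w)^t}}$.

No move enlarges $Z(\mathbf w)$. A split replaces $\mathfrak a_{\mathbf w}$ by a subspace, and a merge leaves it unchanged. For a rewrite $z\equiv z'$ on an alphabet $A$, let $B_A\subset B$ be the upper triangular subgroup of $GL(\mathbb C^A)$. It acts trivially on the summands coming from the other words, and $\overline{B_A\cdot\mathfrak a_z}=\overline{B_A\cdot\mathfrak a_{z'}}$ by (1). So $Z(\mathbf w)$ is unchanged.

If $T$ fits $M$, Proposition 4 therefore gives $Z(\mathbf m)\subset\overline{V_{T^t}}$. In particular $\overline{V_{T^t}}$ contains
$$e=\sum_{(i,j)\in M}E_{ij}.$$

The orbit $B\cdot e$ is dense in $\overline{V_{S^t}}$. This is known from Melnikov's work on $B$-orbits [M4], and we include the short proof. Let $R_1,R_2$ be the rows of $S$. The space $\mathfrak a_x$ is spanned by the $E_{ij}$ with $i\in R_1$, $j\in R_2$ and $i<j$. It contains $e$ and is stable under $B_{R_1}\times B_{R_2}$.

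Given such $i,j$, let $(a,j)$ be the cup ending at $j$. If $i\le a$, then $E_{ij}=[E_{ia},e]$. Otherwise there is a cup $(i,b)$ with $b<j$, and $E_{ij}=[e,E_{bj}]$. So the tangent space at $e$ to its $B_{R_1}\times B_{R_2}$-orbit is all of $\mathfrak a_x$, and that orbit is dense in $\mathfrak a_x$. Hence
$$\overline{V_{S^t}}=Z(x)=\overline{B\cdot e}\subset\overline{V_{T^t}}.\qquad∎$$

### Proof that 1 implies 4

The following equations are an orbital variety counterpart of Fung's description of two-row Springer fibres [Fun].

**Proposition 5.** The closure $\overline{V_S}$ equals
$$Y=\{X\in\mathfrak n:\ (X^{|c|})_{ij}=0\text{ for every cup }c=(i,j)\text{ of }S\}.$$
Moreover, $V_T\subset Y$ if and only if $T$ fits $M$.

*Proof.* Write $X_I$ for the diagonal block of $X$ on an interval $I$. Recall that if the diagonal blocks of a block triangular matrix vanish in powers $d_1,\dots,d_r$, then the matrix vanishes in power $d_1+\dots+d_r$.

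We first show by induction on $|c|$ that each $X\in Y$ satisfies
$$(X_{[i,j]})^{|c|}=0\quad\text{for every cup }c=(i,j).\tag{2}$$
The maximal cups strictly inside $c$ have total size $|c|-1$. So $X_{[i,j-1]}$ and $X_{[i+1,j]}$ vanish in power $|c|$. Only the corner entry of $(X_{[i,j]})^{|c|}$ remains, and it vanishes by the definition of $Y$.

Thus $Y$ is also defined by (2), and is $B$-stable. Nonzero products of the matrix units spanning $\mathfrak n_w$ correspond to increasing subwords of $w$. Hence $\mathfrak n_w\subset Y$ if and only if $w$ fits $M$. With (1), this proves the second assertion.

Applying (2) to the outermost cups, and counting the $n-2k$ unmatched letters, gives $X^{n-k}=0$ on $Y$. Let $Y_0$ be an irreducible component of $Y$, with generic Jordan type $\mu$. Since $Y$ is cut out by $k$ equations,
$$k\ge\operatorname{codim}_{\mathfrak n}Y_0\ge\sum_i(i-1)\mu_i\ge n-\mu_1\ge k.$$
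So $\mu=(n-k,k)$, and $Y_0=\overline{V_R}$ for a tableau $R$ of that shape.

This $R$ fits $M$. By (W4), the interval spanned by each cup of $S$ is perfectly matched by cups of $R$. By induction on size, every cup of $S$ is then a cup of $R$. Both have $k$ cups, so $R=S$. As $Y$ is nonempty, $Y=\overline{V_S}$. ∎

## 6. The Kazhdan–Lusztig order

Identify the words on an ordered alphabet of size $m$ with $\mathfrak S_m$, so that right multiplication permutes positions. Let $p_{y,w}$ be the Kazhdan–Lusztig polynomials and put
$$C_w=\sum_y\operatorname{sgn}(y)\operatorname{sgn}(w)\,p_{y,w}(1)\,y\ \in\mathbb Z\mathfrak S_m.$$
Call an element *positive* if it is a nonnegative combination of the $C_w$. For elements on disjoint alphabets, juxtaposition means concatenation, extended multilinearly. We use three known facts.

**(K1)** For an adjacent transposition $s$, the element $C_w(1+s)$ is positive. The relations "$C_y$ occurs in $C_w(1+s)$" generate the preorder $P(w)\le_{KL}P(y)$ [KL].

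**(K2)** If all letters of $w$ are smaller than all letters of $z$, then $C_{wz}=C_wC_z$. This is the compatibility of the basis with standard parabolic subgroups.

**(K3)** Let $\Sigma$ be the sum of the elements of $\mathfrak S_k\times\mathfrak S_{n-k}$, and let $\tau_c$ interchange the two letters of the cup $c$. For the row word $x$ of $S$,
$$C_x\Sigma=\prod_{c\in M}(1-\tau_c)\;x\,\Sigma.$$
This is the cup formula for Grassmannian parabolic Kazhdan–Lusztig polynomials, or equivalently for the dual canonical basis of $(\mathbb C^2)^{\otimes n}$, at $q=1$. See [FK] with [FKK], or [Br].

Let $g$ be a word, let $A_1,\dots,A_r$ partition its alphabet, and put $w_a=g|_{A_a}$. Substitute $C_{w_a}$ multilinearly into the positions that $A_a$ occupies in $g$. We call the result a *shuffle product* of the multiword $\{w_1,\dots,w_r\}$, taken *along $g$*.

The next lemma is a known type of positivity; compare [BB]. We prove it by Jantzen's deformation argument.

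**Lemma 6.** A shuffle product $f$ along $g$ is positive, and $C_g$ occurs in it.

*Proof.* Take the alphabet to be $[1,n]$. Let $\Delta(\nu)$ and $L(\nu)$ be the Verma module and the simple module of $\mathfrak{gl}_n$ with highest weight $\nu-\rho$. For a word $y$, let $\nu_y$ be the vector whose $i$-th coordinate is the position of $i$ in $y$. Let $\chi$ be the injective linear map $y\mapsto\operatorname{ch}\Delta(\nu_y)$. The Kazhdan–Lusztig character formula says that $\chi(C_y)=\operatorname{ch}L(\nu_y)$.

Choose a transcendental number $t$, and put $\xi_i=a$ for $i\in A_a$. The weight $\nu_g+t\xi$ is regular, and its integral Weyl group is the product of the symmetric groups of the $A_a$. For any regular weight, the character formula holds with the polynomials of the integral Weyl group [So], [H]. Therefore
$$\operatorname{ch}L(\nu_g+t\xi)=e^{t\xi}\chi(f).$$

A highest weight vector generates a $\mathbb Q[t]$-form of this module. Its weight spaces are finitely generated and torsion-free, hence free. Reducing modulo $t$ and extending scalars to $\mathbb C$ gives a highest weight module with character $\chi(f)$ and highest weight $\nu_g-\rho$. Its composition factors have the form $L(\nu_y)$ and include $L(\nu_g)$. ∎

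### Proof that 1 implies 3

Call a right ideal of $\mathbb Z\mathfrak S_n$ *based* if it is spanned by a subset of the $C_y$. If a sum of positive elements lies in a based ideal, then so does each summand.

All shuffle products of a multiword $\mathbf w$ differ by permutations of positions. Let $J(\mathbf w)$ be the smallest based ideal containing one of them, and hence all of them. For a single word, (K1) gives
$$J(w)=\operatorname{span}\{C_y: P(w)\le_{KL}P(y)\}.$$

We claim that a move $\mathbf w\to\mathbf w'$ gives $J(\mathbf w)\subset J(\mathbf w')$. For a merge, the two ideals are equal by (K2). Otherwise write $\mathbf w=\{w_1,\dots,w_r\}$, with the move applied to $w_1$. There is a positive element $f$, in which $C_{w_1}$ occurs, such that
$$f\,C_{w_2}\cdots C_{w_r}\in J(\mathbf w').$$
For a rewrite $w_1\equiv w_1'$, (K1) provides such an $f$ of the form $C_{w_1'}(1+s_1)\cdots(1+s_p)$. For a split, take the shuffle product of the pieces along $w_1$ and use Lemma 6.

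Expand $f$ in the basis $C_y$. Each $C_yC_{w_2}\cdots C_{w_r}$ is a shuffle product, so it is positive by Lemma 6. Hence the summand $C_{w_1}\cdots C_{w_r}$ lies in $J(\mathbf w')$. This proves the claim.

Next, $C_{ji}=ji-ij$ for $i<j$. In each word $g$ occurring in $x\Sigma$, the larger letter of every cup comes first. So $\prod_c(1-\tau_c)\,g$ is a shuffle product of $\mathbf m$. By (K3), the element $C_x\Sigma\in J(x)$ is a sum of such products, and each is positive. Thus $J(\mathbf m)\subset J(x)$.

Finally, if $T=P(w)$ fits $M$, Proposition 4 and the claim give
$$C_w\in J(w)\subset J(\mathbf m)\subset J(x).$$
Hence $S\le_{KL}T$. This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 1

### Sufficiency in (a)

Let $S\le_C T$. If $S$ or $T$ is a hook, Theorem 3 and transposition give $S\le_D T$, hence $S\le_G T$ and $S\le_{KL}T$.

If either tableau has at most two rows, then $S$ does, by dominance, and Theorem 2 applies. If either has at most two columns, then $T$ does. Apply Theorem 2 to $T^t\le_C S^t$. Condition 5 gives $S\le_G T$, and condition 3 with transposition gives $S\le_{KL}T$.

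### Necessity in (a)

For every $\lambda\supset(3,2,1)$ we construct two distinct tableaux of shape $\lambda$ that are comparable in $\le_C$. They are then incomparable in the other three orders.

We extend the size 6 example of [M1, §3.3] to
$$Q=\begin{matrix}1&2&5\\3&4&8\\6&7&9\end{matrix}\ ,\qquad R=\begin{matrix}1&2&5\\3&6&8\\4&7&9\end{matrix}\ .$$
Encode a tableau by the row numbers of its letters, taken in increasing order. Jeu de taquin gives:

| Interval | Restriction of $Q$ | Restriction of $R$ |
|---|---|---|
| $[1,9]$ | 112213323 | 112312323 |
| $[2,9]$ | 12113223 | 12312312 |
| $[3,9]$ | 1112223 | 1212312 |
| $[4,9]$ | 112213 | 112312 |

In each line, every prefix for $Q$ has at least as many 1's and at most as many 3's as the corresponding prefix for $R$. This is the required dominance on intervals starting at $1,2,3,4$. The last line repeats the pair of restrictions to $[1,6]$, so the intervals inside $[4,9]$ reduce to earlier ones by shifts of 3. Thus $Q\le_C R$.

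Restricting to $[1,6]$, $[1,7]$, $[1,8]$ and $[1,9]$ gives the required pairs of shapes $(3,2,1)$, $(3,2,2)$, $(3,3,2)$ and $(3,3,3)$. Transposing the second pair gives $(3,3,1)$.

For general $\lambda\supset(3,2,1)$, the intersection $\kappa=\lambda\cap(3,3,3)$ is one of these five shapes. Let $w,w'$ be words of the pair of shape $\kappa$. Choose a word $z$ of shape $(\lambda_i-\kappa_i)_{i\le3}$ on the next letters, and a word $z'$ of shape $(\lambda_4,\lambda_5,\dots)$ on the remaining larger letters.

By (W2), $P(z'wz)$ and $P(z'w'z)$ are distinct and have shape $\lambda$. Adding a fixed partition row by row, or column by column, preserves dominance. So (W2), applied on each interval, shows that these two tableaux are comparable in $\le_C$.

### Sufficiency in (b)

The shapes in question are the hooks, the shapes $(n-2,2)$, and their transposes. Hooks were treated above. By transposition and dominance, it remains to consider $S\le_C T$ where $S$ has at most two rows and at most two cups.

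Cut $[1,n]$ into the intervals spanned by the outermost cups and the unmatched letters, say $I_1<\dots<I_r$. For a word $w$ of $T$,
$$P(w|_{I_1}\cdots w|_{I_r})\le_D T.\tag{3}$$
By (W2), $S$ is the tableau of a concatenation of words of the $S|_{I_a}$. So it suffices to prove $S|_{I_a}\le_D T|_{I_a}$ for each $a$.

On one or two letters these restrictions are equal. On four letters, $S|_{I_a}$ is $P(3412)$ after relabelling. The tableaux fitting its cups have the words $3412$, $3421$, $4312$ and $4321$, and all of them are $\ge_D P(3412)$.

### Necessity in (b)

By the construction for (a) and transposition, it suffices to treat $\lambda=(p,q)$ with $q\ge3$. We start from the known size 6 failure of the Duflo order [M3], [T]:
$$S=P(456123)=\begin{matrix}1&2&3\\4&5&6\end{matrix}\ ,\qquad T=P(524613)=\begin{matrix}1&3&6\\2&4&\\5&&\end{matrix}\ .$$
The word $524613$ is a shuffle of $61$, $52$ and $43$, so it fits the cups of $S$. By Theorem 2, $S\le_C T$.

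Suppose $S\le_D T$. The first tableau different from $S$ in a chain of interchanges has a shape strictly dominated by $(3,3)$ and dominating $(3,2,1)$. It therefore has the shape of $T$, and so equals $T$. One interchange creates at most one *descent*, meaning a letter $a$ preceded by $a+1$. But $S$ has descent set $\{3\}$ and $T$ has descent set $\{1,3,4\}$. Hence $S\not\le_D T$.

Now append to both words a word of shape $(p-3,q-3)$ on larger letters. By (W2), the first tableau acquires shape $\lambda$ and the chain relation persists. Restriction to $[1,6]$ shows that the Duflo relation still fails. ∎

### A consequence for tableaux of every shape

**Corollary 7.** Let $S=P(x_1\cdots x_r)$, where the $x_a$ are words on consecutive intervals $I_1<\dots<I_r$ and no $P(x_a)$ has a shape containing $(3,2,1)$. Then for every $T$,
$$S\le_C T\iff S\le_{KL}T\iff S\le_G T.$$

*Proof.* If $S\le_C T$, Theorem 1 gives $P(x_a)\le T|_{I_a}$ in both $\le_{KL}$ and $\le_G$. Concatenation on consecutive intervals preserves $\le_{KL}$ by (K1) and (K2). It preserves $\le_G$ because, by (1), the closure attached to a concatenation consists of all matrices in $\mathfrak n$ whose diagonal blocks lie in the closures attached to the factors. Now apply (3). ∎

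Such $S$ exist in every shape. Taking every $x_a$ decreasing gives the nilradicals studied in [M2].

## References

- [BB] S. Billey, T. Braden, *Lower bounds for Kazhdan–Lusztig polynomials from patterns*, Transform. Groups 8 (2003).
- [Br] F. Brenti, *Kazhdan–Lusztig and R-polynomials, Young's lattice, and Dyck partitions*, Pacific J. Math. 207 (2002).
- [FK] I. Frenkel, M. Khovanov, *Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$*, Duke Math. J. 87 (1997).
- [FKK] I. Frenkel, M. Khovanov, A. Kirillov Jr., *Kazhdan–Lusztig polynomials and canonical basis*, Transform. Groups 3 (1998).
- [Fr] L. Fresse, *A unified approach on Springer fibers in the hook, two-row and two-column cases*, arXiv:0803.2183.
- [Ful] W. Fulton, *Young Tableaux*, Cambridge University Press, 1997.
- [Fun] F. Fung, *On the topology of components of some Springer fibers and their relation to Kazhdan–Lusztig theory*, Adv. Math. 178 (2003).
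- [H] J. Humphreys, *Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$*, AMS, 2008.
- [HHS] Z. He, J. Hu, Y. Sun, *Kazhdan–Lusztig left cell preorder and dominance order*, arXiv:2109.13646.
- [KL] D. Kazhdan, G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. 53 (1979).
- [KM] H. Ko, V. Mazorchuk, *Addendum and Corrigendum to: Some homological properties of category $\mathcal O$, V*, arXiv:2611.12892.
- [M1] A. Melnikov, *The combinatorics of orbital varieties closures of nilpotent order 2 in $\mathfrak{sl}_n$*, Electron. J. Combin. 12 (2005), R21.
- [M2] A. Melnikov, *On orbital variety closures in $\mathfrak{sl}_n$, II. Descendants of a Richardson orbital variety*, arXiv:math/0311474.
- [M3] A. Melnikov, *On orbital variety closures in $\mathfrak{sl}_n$, III. Geometric properties*, arXiv:math/0507504.
- [M4] A. Melnikov, *B-orbits of nilpotent order 2 and link patterns*, arXiv:math/0703371.
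- [So] W. Soergel, *Kategorie $\mathcal O$, perverse Garben und Moduln über den Koinvarianten zur Weylgruppe*, J. Amer. Math. Soc. 3 (1990).
- [St] R. Steinberg, *An occurrence of the Robinson–Schensted correspondence*, J. Algebra 113 (1988).
- [T] M. Taşkın, *Properties of four partial orders on standard Young tableaux*, arXiv:math/0509174.
- [W] G. Williamson, *A reducible characteristic variety in type A*, arXiv:1405.3479.
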